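\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\Poin}{$\overline{\mbox{Poincar\'e}}$}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\bJ}{{\mathbf J}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cG}{{\cal G}}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{Gauge-invariant energy-momentum and angular momentum densities
in gauge theories of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawai showed that the dynamical energy-momentum and angular momentum
densities of \Poin\ gauge theory and of extended new general relativity are
space-time vector densities. They depend, however, on the internal gauge. We
construct conserved vector densities that are invariant under {\em all} local
internal transformations. They are continuous functions of the Riemann tensor,
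an observer's velocity, the generator of the charge and finitely many
derivatives of these. They vanish wherever the curvature does, and they involve
no reference frame, metric or connection. For Regge--Teitelboim asymptotics
they give the total energy-momentum whenever the $1/r$ part of the metric is
analytic, or smooth and generic. They give the total angular momentum on an
open class that contains all asymptotically Kerr space-times. In particular, the
total energy is the integral of a local, gauge-invariant scalar. The
energy-momentum superpotential is bounded by the power $2/3$ of the curvature,
up to a factor of arbitrarily slow growth. We prove that this bound is optimal,
that the observer cannot be eliminated, and that mere $O(1/r)$ fall-off of the
metric admits no such superpotential.
\end{abstract}

\maketitle

\section{INTRODUCTION}

For a matter field, energy-momentum and angular momentum are integrals of
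densities that are local and independent of coordinates and gauge. For the
gravitational field the totals are well defined in an asymptotically flat
space-time, but it is generally held that no densities of this kind exist
\cite{MTW,CNT}.

Tetrad formulations remove the dependence on coordinates \cite{Moller,AGP}.
Kawai \cite{Kawai} proved that the dynamical energy-momentum and ``spin''
angular momentum densities are true vector densities, both in \Poin\ gauge
theory (\=P.G.T.) \cite{Kawai86} and in extended new general relativity
(E.N.G.R.) \cite{KT}. Their integrals are the total energy-momentum and the
total angular momentum \cite{KS,KT}. The dependence on the internal gauge
remains. The gravitational energy-momentum density is not covariant under local
$SL(2,C)$ transformations, and the angular momentum density is not covariant
under local translations.

Each known remedy has a cost. One can add a reference connection
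\cite{LOP,CNT}, and the density then depends on it. Currents of Komar type are
invariant \cite{Komar,OR}, but their flux changes when the generator is changed
by a term of order $1/r$. Witten's density \cite{Witten} requires the solution
of an elliptic equation on the whole hypersurface. There are also
impossibility theorems. Curiel \cite{Curiel} excludes a natural gravitational
stress tensor that contains no dimensional constant. Hobson, Barker and Lasenby
\cite{HBL1} exclude invariant polynomial currents in the linearized theory, and
they note that non-analytic expressions are outside the scope of their result.
Their density for internally gauged translations \cite{HBL2} is invariant, but
is not shown to obey an ordinary conservation law.

In this paper we remove the remaining gauge dependence while keeping locality
and conservation. The main result is that {\em in both theories there are local,
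conserved vector densities that are invariant under the whole local \Poin\
group and that give the ten total charges} for the space-times specified in
Theorems 2 and 3. Theorem 4 shows that the result cannot be improved in three
natural directions.

Two known ideas are used. First, the total charges can be written as fluxes of
the curvature contracted with the asymptotic position vector $x^\mu$
\cite{AH,Penrose,MT,AT}. These formulas need the asymptotic coordinates. Second,
curvature can be used to label points of space-time \cite{BK}. Our contribution
is to recover $x^\mu$ locally from the scaling of the curvature, with enough
control to give the charges and to define the densities for every metric, and
to find an angular momentum superpotential that is insensitive to the error in
this recovery.

\section{$\overline{\mbox{POINCAR\'E}}$ GAUGE THEORY}

\subsection{Outline of the theory}

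We follow the notation of Ref.~\cite{Kawai}. The gravitational variables are
the gauge potentials $A^k{}_\mu$, $A^k{}_{l\mu}$ and the Higgs-type field
$\psi^k$. They define
\begin{equation}
e^k{}_\mu=\psi^k{}_{,\mu}+A^k{}_{l\mu}\psi^l+A^k{}_\mu ,\qquad
g_{\mu\nu}=\eta_{kl}e^k{}_\mu e^l{}_\nu ,
\end{equation}
with $\eta={\rm diag}(-1,1,1,1)$. A local internal transformation, with
translation $t^k(x)$ and Lorentz matrix $\Lambda(x)$, acts by
\begin{equation}
\psi'=\Lambda^{-1}(\psi-t),\qquad e'=\Lambda^{-1}e,\qquad g'=g .
\label{gauge}
\end{equation}

Consider an asymptotically flat space-time with coordinates in which
$e^k{}_\mu\to\delta^k{}_\mu$ and $\psi^k=x^k+\psi^{(0)k}+o(1)$, where
$\psi^{(0)k}$ is constant. Let $\sigma$ be the surface $x^0=0$ and $r$ the
coordinate radius on it. Under the asymptotic conditions of Ref.~\cite{KS}, the
integrals $M_k$ and $S_{kl}$ of the dynamical densities equal the
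Landau--Lifshitz integrals (see Sec.~II\,A of Ref.~\cite{Kawai}):
\begin{equation}
M_k=Q[\partial_k],\qquad
S_{kl}=Q[(x+\psi^{(0)})_k\partial_l-(x+\psi^{(0)})_l\partial_k].
\label{totals}
\end{equation}
Here, for a Killing vector
$\bar\xi_\mu=a_\mu+\omega_{\mu\nu}x^\nu$ of $\eta$,
\begin{align}
Q[\bar\xi]&=d\lim_{r\to\infty}\oint I^i[\bar\xi]\,dS_i ,\qquad
I^i[\bar\xi]=\bar\xi_\mu\partial_\rho H^{\mu\rho0i}
-\tfrac12\omega_{\mu\rho}H^{\mu\rho0i},\label{LL}\\
H^{\mu\rho\nu\sigma}&=(-g)(g^{\mu\nu}g^{\rho\sigma}-g^{\mu\sigma}g^{\rho\nu}).
\end{align}
The integrals are over coordinate spheres. The constant $d\ne0$ is the
coefficient of the scalar curvature in the Lagrangian, equal to $1/16\pi G$ if
the theory has the Newtonian limit. Equation (\ref{LL}) is the surface form of
$\int\bar\xi_\mu\theta^{\mu0}d^3x$, with
$\theta^{\mu\nu}=d\,\partial_\rho\partial_\sigma H^{\mu\rho\nu\sigma}$.
We use the field equations only through Eq.~(\ref{totals}).

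\subsection{Superpotential built from the curvature}

From now on $\nabla$ is the Levi-Civita connection of $g$, and $R$ is its
Riemann tensor. Let $F=\nabla R$ and
\begin{equation}
P^{\mu\nu}{}_{\rho\sigma}
=\tfrac14\delta^{\mu\nu\alpha\beta}_{\rho\sigma\gamma\delta}
R^{\gamma\delta}{}_{\alpha\beta},
\end{equation}
where $\delta^{\cdots}_{\cdots}$ is the determinant of Kronecker symbols.

Let $n$ be a smooth future-directed unit time-like vector field, the velocity
of a family of observers. It is unrelated to the tetrad, and
Eq.~(\ref{gauge}) does not act on it. Inner products $\langle\ ,\ \rangle$ and
norms $|\ |$ of tensors refer to the positive metric $g+2n\otimes n$. We fix a
unit of length, for example the Planck length.

Far from an isolated system, $F$ is nearly homogeneous of degree $-4$, so the
position vector nearly solves $\nabla_xF+4F=0$. This suggests the following
definition. On the three-space $n^\perp$ put
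$\cG(v,v')=\langle\nabla_vF,\nabla_{v'}F\rangle$. Where $\cG$ is
nondegenerate, define $X\in n^\perp$ by
\begin{equation}
\cG(X,v)=-4\langle F,\nabla_vF\rangle\quad\mbox{for all }v\in n^\perp .
\label{X}
\end{equation}
Thus $X$ minimizes $|\nabla_XF+4F|$. For any $v\in n^\perp$, the tensor
$\nabla_{X-v}F$ is an orthogonal projection of $-(\nabla_vF+4F)$. Hence
\begin{equation}
|X-v|\le(\tr\cG^{-1})^{1/2}\,|\nabla_vF+4F| .
\label{ls}
\end{equation}

We now cut off the region where Eq.~(\ref{X}) is badly conditioned. Put
$L=|R|^{-1/3}$ and fix an integer $p\ge3$. Fix a smooth function $w(L)\ge1$
such that
\begin{equation}
w\to\infty,\qquad w=O(\log L),\qquad L^jw^{(j)}=O(w)\qquad(L\to\infty).
\end{equation}
An example is $w=\log(3+L)$, and $w$ can be chosen to grow as slowly as we
please. Let $\chi_0$ be smooth, with values in $[0,1]$, equal to $1$ on
$[0,\frac12]$ and to $0$ on $[1,\infty)$. Define $\chi=\chi_0(\tau)$, where
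\begin{equation}
\tau=\frac1{w^2}\Big[L^{-10}\tr\cG^{-1}+L^8|\nabla R|^2
+\sum_{j=0}^{5p}L^{10-2j/p}|\nabla^{j+2}R|^2\Big],
\label{tau}
\end{equation}
and set $\chi=0$ where $R=0$ or $\cG$ is degenerate. Where $\chi\neq0$,
Eq.~(\ref{ls}) gives
\begin{equation}
|X-v|\le wL^5|\nabla_vF+4F| ,\qquad |X|\le4w^2L .
\label{Xbound}
\end{equation}
The second bound is the case $v=0$ of the first.

A charge is labeled by a {\em generator} $(\xi,\lambda)$, which consists of a
smooth vector field $\xi^\mu$ and a smooth antisymmetric tensor field
$\lambda_{\mu\nu}$. For a translation we take $\lambda=0$. For a Lorentz
transformation, $\lambda$ plays the role of $\omega$. Define a trilinear form
and a covector by
\begin{align}
\Phi(v_1,v_2,v_3)&=-n^\alpha P_{\alpha\beta\rho\sigma}\,
v_1^\beta\, v_2^\rho\,\lambda^\sigma{}_\nu v_3^\nu ,\\
s(v)&=\Phi(v,X,X)+2\Phi(X,v,X)+\Phi(X,X,v)+\Phi_v(X,X,X),
\label{s}
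\end{align}
where $\Phi_v$ is $\Phi$ with $P$ replaced by $\nabla_vP$. The superpotential
and the current are
\begin{align}
\bU^{\mu\nu}[\xi,\lambda]&=2d\sqrt{-g}\,\chi\,
\big(P^{\mu\nu}{}_{\rho\sigma}X^\rho\xi^\sigma+n^\mu s^\nu-n^\nu s^\mu\big),
\label{U}\\
\bJ^\mu[\xi,\lambda]&=\partial_\nu\bU^{\mu\nu}[\xi,\lambda],
\label{J}
\end{align}
with $\bU=0$ where $\chi=0$. The superpotential is linear in the generator and
contains no derivatives of $\xi$, $\lambda$ or $n$.

For comparison with Ref.~\cite{Kawai}, we also introduce its internal
components. With
$\lambda_{(kl)}^{\mu\nu}=e^\mu{}_le^\nu{}_k-e^\mu{}_ke^\nu{}_l$, they are
\begin{equation}
\bU_k=\bU[e_k,0],\qquad
\bU_{kl}=\bU[\psi_ke_l-\psi_le_k,\lambda_{(kl)}].
\label{comp}
\end{equation}

\subsection{Transformation properties of the densities}

\noindent{\bf Theorem 1.} {\em For every smooth field configuration the
following hold.

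(i) $\bU$ is of class $C^{p-1}$. The current $\bJ$ is a continuous function of
finitely many derivatives of $g,n,\xi,\lambda$ at the point considered. Both
vanish at every point where $R=0$, and
\begin{equation}
|\bU[\xi,0]|\le C\sqrt{-g}\;w^2|R|^{2/3}|\xi| .
\label{holder}
\end{equation}

(ii) $\bJ^\mu[\xi,\lambda]$ is a space-time vector density,
$\partial_\mu\bJ^\mu=0$, and $\bJ^\mu[\xi,\lambda]$ is invariant under every
local transformation (\ref{gauge}).

(iii) Under every such transformation,}
\begin{equation}
\bU'_k=\Lambda^l{}_k\bU_l ,\qquad
\bU'_{kl}=\Lambda^m{}_k\Lambda^n{}_l(\bU_{mn}-t_m\bU_n+t_n\bU_m).
\label{law}
\end{equation}

{\em Proof.} (i) Equation (\ref{holder}) follows from Eq.~(\ref{Xbound}). On the
set $R\ne0$ the superpotential is smooth, because $\tau\to\infty$ wherever
$\cG$ degenerates. It remains to study the approach to the closed set
$Z=\{R=0\}$.

Work in a compact region, at points where $L>1$ and $\tau<2$. Consider $n$,
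$\xi$, $\lambda$ and their covariant derivatives, together with
\begin{gather*}
L^{-1/p},\quad L^3R,\quad L^4\nabla R,\quad L^{5-j/p}\nabla^{j+2}R,\quad
L^{-10}\cG^{-1},\\
w^{-1},\quad L^jw^{(j)},\quad\chi_0^{(j)}(\tau)\qquad(j\ge0).
\end{gather*}
Each of these quantities is $O(w^2)$. For $L^{5-j/p}\nabla^{j+2}R$ this follows
from $\tau<2$ if $j\le5p$, and from the negative exponent of $L$ if $j>5p$.

The quantities $\tau$, $L^{10}\cG$, $L^{-1}X$ and
$\nabla\log L=-\frac16L^6\nabla|R|^2$ are contracted polynomials in the listed
ones. By the Leibniz rule and the formula for the derivative of an inverse, the
operator $L^{-1/p}\nabla$ therefore maps each listed quantity to such a
polynomial. Now $\chi PX\xi$ is $L^{-2}$ times such a polynomial, and $\chi s$
is $L^{-1}$ times one. It follows that
\begin{equation}
\big|\nabla^m(\bU/\sqrt{-g})\big|\le C_m\,w^{c_m}L^{-1+m/p}.
\label{reg}
\end{equation}
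The right-hand side tends to zero on approaching $Z$ if $m\le p-1$.

Suppose that a continuous function vanishes on $Z$ and is $C^1$ off $Z$, with a
gradient that tends to zero at $Z$. By the mean value theorem it is $C^1$
everywhere, with zero gradient on $Z$. Induction gives $\bU\in C^{p-1}$, with
all these derivatives zero on $Z$. The constant $C_1$ depends only on bounds for
finitely many derivatives of the fields at the point. So Eq.~(\ref{reg}) also
gives the continuity of $\bJ$ as a function of these derivatives.

(ii) $\bU$ is an antisymmetric tensor density of class $C^2$. Its divergence is
thus a conserved vector density. The fields $\psi^k$, $A^k{}_\mu$ and
$A^k{}_{l\mu}$ enter only through $g$.

(iii) Insert Eq.~(\ref{gauge}) in Eq.~(\ref{comp}) and use the pointwise
linearity of $\bU$ in the generator. \hfill$\square$

\medskip
Equation (\ref{law}) contains no derivative of $\Lambda$ or $t$. It is the law
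that Ref.~\cite{Kawai} finds for the densities of {\em matter} fields.

As for matter, a conserved current belongs to a specified generator. One cannot
ask instead for four currents ${\mathbf T}_k{}^\mu$ that rotate as a local
Lorentz vector and are conserved in every gauge. That would require
$\Lambda^l{}_{k,\mu}{\mathbf T}_l{}^\mu=0$ for all $\Lambda(x)$, and hence
${\mathbf T}_k{}^\mu=0$.

For the energy no separate generator has to be chosen. Let $n$ be the unit
normal of $\sigma$ and take $\xi=n$. The density of the current $-\bJ[n,0]$ per
unit proper volume of $\sigma$ is
\begin{equation}
\varepsilon=2d\,D_\nu\big(\chi\,n_\mu P^{\mu\nu}{}_{\rho\sigma}X^\rho n^\sigma\big),
\label{energy}
\end{equation}
where $D$ is the induced connection. This scalar is determined by the metric and
the hypersurface in an arbitrarily small neighborhood of the point.

\subsection{Total energy-momentum}

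We assume asymptotics of Regge--Teitelboim type \cite{RT}. On $\sigma$,
\begin{equation}
h\equiv g-\eta=h^{(1)}+O(r^{-1-\delta}),\qquad
n=\partial_0+O(r^{-\delta}),\qquad0<\delta\le1 .
\label{asym}
\end{equation}
Here $h^{(1)}$ is smooth and homogeneous of degree $-1$ in $x^\mu$ on a conical
neighborhood of $\{x^0=0,\ r>0\}$. In estimates for the metric, each coordinate
derivative, including $\partial_0$, is understood to gain a factor $1/r$. The
unit normal of $\sigma$ is an admissible $n$.

Let $\cR$ be the linearized Riemann tensor of $h^{(1)}$. Then
\begin{equation}
\nabla^jR=\partial^j\cR+O(r^{-3-j-\delta}),\qquad
x^\mu\partial_\mu\,\partial^j\cR=-(3+j)\,\partial^j\cR .
\label{euler}
\end{equation}
Call a direction $x\in S^2\subset\{x^0=0\}$ {\em regular} if $\cR(x)\ne0$ and
the map $v\mapsto\partial_v\partial\cR(x)$ is injective on spatial vectors. Call
it {\em exceptional} if $\cR(x)\ne0$ and this map is not injective. The next
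lemma shows that exceptional directions are rare.

\medskip
\noindent{\bf Lemma.} {\em (i) If $h^{(1)}=h_S$ is the leading term of a
Schwarzschild metric with nonzero mass and any velocity, all directions are
regular. The same holds for all $h^{(1)}$ close to $h_S$ in $C^4$ on $S^2$.

(ii) If $h^{(1)}$ is real-analytic, the exceptional directions have measure
zero.

(iii) For any smooth $h^{(1)}$, the exceptional directions of $h^{(1)}+mh_S$
have measure zero for all but countably many $m$.}

{\em Proof.} Contracting $\partial_v\partial_\mu\cR=0$ with $x^\mu$ shows that
it implies $\partial_v\cR=0$.

(i) Let $z$ be the rest-frame position, which is an invertible linear function
of the position on $\sigma$. The rest-frame components $\cR_{0a0b}$ are a
nonzero multiple of the invertible matrix $\partial_a\partial_b|z|^{-1}$. If
$v^c\partial_c\partial_a\partial_b|z|^{-1}=0$, contraction with $z^b$ gives
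$v^c\partial_c\partial_a|z|^{-1}=0$, so $v=0$. Regularity on the compact sphere
is an open condition.

(ii) We may assume that $f=|\cR|^2$ does not vanish identically on $\sigma$. It
is homogeneous of degree $-6$. At a maximum $x_*$ of $f$ on $S^2$, its spatial
Hessian has radial component $42f$, no mixed components, and tangential part at
most $-6f$. So the Hessian is nondegenerate there. If
$\partial_v\partial\cR(x_*)=0$, then
\[
\partial_v\partial_if=2\langle\partial_v\cR,\partial_i\cR\rangle
+2\langle\cR,\partial_v\partial_i\cR\rangle=0,
\]
and hence $v=0$. The Gram determinant of $v\mapsto\partial_v\partial\cR$ is
therefore an analytic function on $S^2$ that does not vanish identically. Its
zeros have measure zero.

(iii) For each direction, this determinant is a polynomial of degree six in
$m$, with nonzero leading coefficient by (i). So each direction is exceptional
for at most six values of $m$. The measures of the exceptional sets then have
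sum at most $24\pi$, and only countably many can be positive. \hfill$\square$

\medskip
\noindent{\bf Theorem 2.} {\em Assume Eq.~(\ref{asym}), with exceptional
directions of measure zero. Let $\xi$ tend to a constant vector $a$, at any
rate. Let $S$ be a smooth closed surface that meets each ray from the origin
once and transversally. Then
\begin{equation}
\lim_{r\to\infty}\oint_{rS}\big(\bU^{0i}[\xi,0]-d\,I^i[a]\big)\,dS_i=0 .
\label{thm2}
\end{equation}
In particular, the flux of $\bU_k$ at infinity is $M_k$ in every gauge in which
$e^k{}_\mu\to\delta^k{}_\mu$.}

If $\sigma$ has one end and no boundary, Gauss's theorem turns these fluxes into
integrals of $\bJ$ over the enclosed regions. In particular, the scalar
(\ref{energy}) integrates to the total energy $-M_0$.

{\em Proof.} We first show that
\begin{equation}
\chi\,|R|\,|X-x|=o(r^{-2})
\label{key}
\end{equation}
uniformly in the direction, including directions near which $\cR$ vanishes or
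$\cG$ degenerates. Let $x'$ be the projection of $x$ on $n^\perp$. Then
$x'-x=O(r^{1-\delta})$, and Eq.~(\ref{euler}) gives
\begin{equation}
|\nabla_{x'}F+4F|=O(r^{-4-\delta}).
\label{res}
\end{equation}
Also $|R|=O(r^{-3})$, so $L\ge cr$ and $|R||x'-x|=O(r^{-2-\delta})$.

Consider a point where $\chi\ne0$. If $L\le r^{1+\delta/4}$, the first bound in
Eq.~(\ref{Xbound}) gives
\[
|R||X-x'|\le CwL^2r^{-4-\delta}\le Cr^{-2-\delta/2}\log r .
\]
If $L\ge r^{1+\delta/4}$, the second bound gives
\[
|R||X-x|\le4w^2L^{-2}+CrL^{-3}\le Cr^{-2-\delta/2}(\log r)^2 .
\]
This proves Eq.~(\ref{key}).

We may therefore replace $X$ by $x$ in the flux. The integrand is then
$O(r^{-2})$, so we may also replace $\xi$ by $a$, and $\sqrt{-g}P$ by its part
$\hat P$ linear in $h$.

Next we remove $\chi$. Along a regular direction, $L/r$ has a finite positive
limit and the bracket in Eq.~(\ref{tau}) stays bounded. Since $w\to\infty$, we
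have $\chi\to1$. Along a direction with $\cR=0$, we have $r^3\hat P\to0$. Thus
$(1-\chi)r^3\hat P$ is bounded and tends to zero in almost every direction. By
dominated convergence, $\chi$ may be replaced by $1$.

What remains is $2d\oint\hat P^{0i}{}_{j\sigma}x^ja^\sigma dS_i$. By
Eq.~(\ref{identity}) of the Appendix, this is the flux of the linear part of
$d\,I^i[a]$. The nonlinear part is $O(r^{-3})$. \hfill$\square$

\subsection{Total angular momentum}

Here $\xi$ grows like $r$, so even a bounded error $X-x$ contributes to the
flux of the first term in Eq.~(\ref{U}). Such an error is unavoidable, since
$X$ does not depend on the choice of coordinate origin. The covector (\ref{s})
is designed to cancel this contribution.

We add the usual parity condition \cite{RT},
\begin{equation}
h(x)-h(-x)=O(r^{-2}).
\label{parity}
\end{equation}
We say that a field $T$ tends {\em evenly} to a constant $T_0$ if
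$T-T_0=O(1/r)$ and $T(x)-T(-x)=o(1/r)$ on $\sigma$. Under Eqs.~(\ref{asym}) and
(\ref{parity}), the unit normal tends evenly to $\partial_0$.

\medskip
\noindent{\bf Theorem 3.} {\em Assume Eqs.~(\ref{asym}) and (\ref{parity}), with
$\delta>\frac12$ and all directions regular, and assume that the limits
(\ref{LL}) exist. Let $n$ and $\lambda$ tend evenly to $\partial_0$ and
$\omega$. Let $\xi=a+\omega x+\zeta$, where $\zeta$ is bounded and
$\zeta(x)+\zeta(-x)\to0$. Then, for coordinate spheres,
\begin{equation}
\lim_{r\to\infty}\oint\bU^{0i}[\xi,\lambda]\,dS_i=Q[a+\omega x].
\end{equation}
In particular, the flux of $\bU_{kl}$ at infinity is $S_{kl}$ if $e^k{}_\mu$
tends evenly to $\delta^k{}_\mu$ and $\psi^k=x^k+\psi^{(0)k}+o(1)$.}

{\em Proof.} Regularity gives $\chi=1$ for large $r$, and
$\tr\cG^{-1}=O(r^{10})$. By Eqs.~(\ref{ls}) and (\ref{res}),
\[
y\equiv X-x=O(r^{1-\delta}).
\]
Write the flux as $2d\,r\oint E(X)\,d\Omega$, where $E=x_i\bU^{0i}/2d$. At each
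point $E$ is a cubic polynomial in $X$.

Let $\Phi_0$ be the form $\Phi$ evaluated with $\eta$, $\partial_0$, $\omega$
and $\cR$. Since $x^\mu\partial_\mu\cR=-3\cR$, the leading part of $E$ is
\[
E_0(X)=\Phi_0(x,X,x)+\Phi_0(x,X,X)+2\Phi_0(X,x,X)+\Phi_0(X,X,x)
-3\Phi_0(X,X,X).
\]
Substitute $X=x+y$. The coefficients of $\Phi_0(y,x,x)$, $\Phi_0(x,y,x)$ and
$\Phi_0(x,x,y)$ are, respectively,
\[
2+1-3,\qquad1+1+1-3,\qquad1+2-3 .
\]
All three vanish, so $E_0$ is stationary at $X=x$. Hence
$\partial E/\partial X=O(r^{-1-\delta})$ at $X=x$, while the second derivatives
are $O(r^{-2})$ for $|X|=O(r)$. It follows that
\[
E(X)-E(x)=O(r^{-2\delta})=o(1/r),
\]
and we may put $X=x$.

Let $\varphi=x_i\hat P^{0i}{}_{j\sigma}x^j(\omega x)^\sigma$. Its radial
derivative $r\partial_r\varphi$ is $3\varphi$ plus the term in which $\hat P$ is
differentiated. Therefore
\[
E(x)=x_i\hat P^{0i}{}_{j\sigma}x^ja^\sigma+(2+r\partial_r)\varphi+E' .
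\]
The remainder $E'=O(1/r)$ comes from $\zeta$, $\lambda-\omega$, $n-\partial_0$
and the terms nonlinear in $h$. To leading order each of these corrections has
the same parity as the factor that it corrects, while $\Phi_0(x,x,x)$ is odd.
So $E'$ is odd up to $o(1/r)$, and it does not contribute in the limit.

The term in $a$ contributes $Q[a]$, as in Theorem 2. The term in $\varphi$
contributes $q+r\,dq/dr$, where
\[
q(r)=2d\,r\oint\varphi\,d\Omega .
\]
By Eq.~(\ref{identity}), $q$ is the flux of the linear part of
$d\,I^i[\omega x]$. The part of $I^i$ of order zero in $h$ is constant, and the
nonlinear part is even up to $o(r^{-2})$. An even vector field has no flux
through a sphere, so $q\to Q[\omega x]$.

Only the odd part of $h$ contributes to $q$. Equation (\ref{parity}) thus shows
that $q$ has a bounded second derivative with respect to $\log r$. A convergent
function with bounded second derivative has a first derivative that tends to
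zero, by Taylor's formula. Hence $r\,dq/dr\to0$.

Finally, the generators in Eq.~(\ref{comp}) satisfy the hypotheses, and
Eq.~(\ref{totals}) identifies their charges with $S_{kl}$. \hfill$\square$

\section{EXTENDED NEW GENERAL RELATIVITY}

E.N.G.R. is obtained by requiring the field strength of $A^k{}_{l\mu}$ to vanish
and choosing $A^k{}_{l\mu}=0$. Then $e^k{}_\mu=\psi^k{}_{,\mu}+A^k{}_\mu$. The
affine connection is flat, but the Levi-Civita curvature $R$ is in general not
zero, and it is a local function of $e^k{}_\mu$. Definitions
(\ref{X})--(\ref{comp}) therefore apply without change.

Theorem 1 used only Eq.~(\ref{gauge}). It holds in E.N.G.R. for local
translations, and also for local Lorentz rotations of $e^k{}_\mu$ and $\psi^k$,
whether or not these are symmetries of the Lagrangian. Theorems 2 and 3 compare
two fluxes for a given metric, so they hold too. Under the asymptotic conditions
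of Kawai and Toma \cite{KT}, Eq.~(\ref{totals}) remains valid (see Sec.~III\,A
of Ref.~\cite{Kawai}). For such solutions, under the hypotheses of the two
theorems, our currents again give $M_k$ and $S_{kl}$.

The same construction applies to general relativity, where Eq.~(\ref{LL})
defines the total charges.

\section{LIMITS TO FURTHER IMPROVEMENT}

Our superpotential is not a smooth function of the curvature at $R=0$, it
involves an observer, and it requires a homogeneous leading term in the metric.
We now examine these three features.

\medskip
\noindent{\bf Theorem 4.} {\em (i) Suppose that a tensorial energy
superpotential is bounded by $C(\sum_{j\le N}|\nabla^jR|)^{2/3}$ whenever this
sum is small. Then it does not give the energy of all Schwarzschild
space-times.

(ii) Let $U^{\mu\nu}{}_\sigma=-U^{\nu\mu}{}_\sigma$ be a Lorentz-covariant
function of $R,\nabla R,\dots,\nabla^NR$ alone, bounded near the zero values of
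these arguments. Then its flux does not give the energy-momentum of a
Schwarzschild space-time of mass $m>0$ in all Lorentz frames.

(iii) Let $V$ be any vector field on $\sigma$ that is determined locally and
covariantly by the Cauchy data. Consider time-symmetric data on ${\mathbb R}^3$
with metric $\delta_{ij}+O(1/r)$ and scalar curvature $O(r^{-4})$. It is
impossible that the flux of $V$ through $rS$ tends to the total energy for all
such data and all surfaces $S$ as in Theorem 2.}

\subsection{Dependence on the curvature}

In the Schwarzschild space-time of mass $m$, the sum in (i) equals
$(cm+o(1))r^{-3}$ for static observers, where $c$ is a numerical constant. The
limiting flux is then at most $4\pi C(cm)^{2/3}$ in absolute value. For large
$m$ this is less than $16\pi|d|m$. This proves (i).

Thus the factor $w^2$ in Eq.~(\ref{holder}) can grow arbitrarily slowly, but it
cannot be replaced by a constant. In particular, no superpotential that is a
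smooth function of the $\nabla^jR$ and vanishes with them can work.

\subsection{Dependence on the observer}

To prove (ii), we use large boosts of the Schwarzschild field, as in
Ref.~\cite{AS}. At radius $r$, the components of $\nabla^jR$ in the static frame
are $O(r^{-3-j})$. A boost with Doppler factor $\gamma$ increases them by a
factor at most $C\gamma^{j+2}$. Take
\[
\gamma=r^{1+\epsilon},\qquad\epsilon=\frac1{N+3}.
\]
For $j\le N$ the boosted components tend to zero, uniformly in the direction of
the boost. So $U$ is bounded in all these frames.

Decompose $U$ into its real irreducible parts,
\[
U_{\mu\nu\sigma}=g_{\sigma\mu}V_\nu-g_{\sigma\nu}V_\mu
+\varepsilon_{\mu\nu\sigma\rho}B^\rho+W_{\mu\nu\sigma},
\]
of dimensions 4, 4 and 16. Let $k=(1,\hat k)$ be null in the static frame, and
let $v$ be a unit spatial vector orthogonal to $\hat k$. Boosting along $\hat k$
shows that
\[
\gamma\,V\!\cdot k,\qquad\gamma\,B\cdot k,\qquad
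\gamma^2U(k,v,k)=\gamma^2W(k,v,k)
\]
are bounded. The common kernel of the functionals $W\mapsto W(k,v,k)$ is a
proper Lorentz-invariant subspace, so it is zero. In the static frame we thus
have
\[
V,\ B=O(r^{-1-\epsilon}),\qquad W=O(r^{-2-2\epsilon}).
\]
In computing fluxes we may therefore drop $W$ and use the flat metric of the
isotropic coordinates.

Let $u$ be the velocity of the source and $z$ the rest-frame position vector.
By the symmetries of the space-time, $V=V_1(|z|)u+V_2(|z|)z$, and $B$ has the
same form. Consider the flux for a constant vector $\xi$ through a centered
sphere in any Lorentz frame. The terms of $V$ and $B$ along $u$ are even, so
they have no flux. The term of $B$ along $z$ is a gradient and contributes a
curl. Only $V_2(\xi^0z^i-\xi^iz^0)$ remains.

In the rest frame, $\xi=u$ gives $4\pi r^3V_2\to-16\pi dm\ne0$. In a moving
frame, let $\xi$ be a unit vector orthogonal to $u$ in the plane of $u$ and
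$\partial_0$. Then $\xi^0\ne0$, and the correct charge is zero. But the flux is
\[
\xi^0\oint V_2(|z|)\,\frac{|x_\perp|^2}{r}\,dS,
\]
where $x_\perp$ is the part of $x$ transverse to the motion. Its limit is not
zero. This proves (ii).

\subsection{The asymptotic condition}

To prove (iii), we construct two metrics with different energies and equal
fluxes of $V$. Put ${\cal D}_i(k)=\partial_jk_{ij}-\partial_ik_{jj}$, so that
${\cal S}(k)=\partial_i{\cal D}_i(k)$ is the linearized scalar curvature. Write
$x=(y,z)\in{\mathbb R}^2\times{\mathbb R}$.

Choose smooth radial functions $f_1(y)$ and $f_2(y)$, supported in
$|y|<\frac14$ and in $\frac34<|y|<1$ respectively, with
$\int f_1=-\int f_2=1$. There is a radial function $u(y)$, supported in
$|y|<1$, with $\Delta u=f_1+f_2$. For $\alpha=0,1$ define
\[
k_\alpha=2u\,dy^2+\phi_\alpha(dy^2-dz^2),\qquad
\phi_\alpha=-\tfrac12\big[(|z|+\alpha)^2f_1+z^2f_2\big].
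\]
This tensor is smooth and even for $|x|>1$. There it satisfies
\[
{\cal S}(k_\alpha)=-2\Delta u-2\partial_z^2\phi_\alpha=0 .
\]
Since ${\cal D}_z(k_\alpha)=-2\partial_z\phi_\alpha$, its total outward flux is
$4\alpha$. The linearized Schwarzschild field
$(b_\alpha)_{ij}=\alpha\delta_{ij}/(2\pi|x|)$ has the same flux, and
${\cal S}(b_\alpha)=0$.

Let $\vartheta$ be a radial cutoff, equal to $1$ for $4\le|x|\le30$ and supported
in $2<|x|<50$. The function $f={\cal S}(\vartheta(k_\alpha-b_\alpha))$ has
compact support in the two shells $2<|x|<5$ and $20<|x|<50$. In each shell its
integral vanishes because the fluxes agree, and its first moments vanish by
parity.

On a connected open set, a smooth compactly supported function with zero
integral is the divergence of a smooth compactly supported vector field.
Applying this twice gives $f=\partial_i\partial_j\pi_{ij}$, with $\pi$ symmetric
and supported in the two shells. Then $k'_{ij}=\pi_{ij}-\frac12\delta_{ij}\tr\pi$
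satisfies ${\cal S}(k')=f$. Hence
$\kappa_\alpha=\vartheta(k_\alpha-b_\alpha)-k'$ is a compactly supported solution
of ${\cal S}(\kappa_\alpha)=0$, equal to $k_\alpha-b_\alpha$ for $5\le|x|\le20$.

Put $r_j=100^j$. For large $|x|$ define
\[
\gamma_\alpha=dy^2+dz^2+b_\alpha+\sum_j\Big[\frac{\kappa_\alpha}{r_j}
+\vartheta\Big(e^{2u/r_j}-1-\frac{2u}{r_j}\Big)dy^2\Big],
\]
where the component functions in the $j$th bracket are evaluated at $x/r_j$.
Extend $\gamma_\alpha$ to a metric on ${\mathbb R}^3$. It is $\delta_{ij}+O(1/r)$
with all derivatives, its scalar curvature is $O(r^{-4})$, and its energy is
$4\alpha d$.

Let $\beta(|y|)$ be smooth, equal to $1$ for $|y|\le\frac14$ and to $0$ for
$|y|\ge\frac34$, with $|\beta'|\le3$. Choose surfaces $S_\alpha$ as in Theorem 2,
lying in $5<|x|<20$ and given by $|z|=10-\alpha\beta$ inside the cylinder
$|y|\le1$. Near $r_jS_\alpha$,
\[
\gamma_\alpha=e^{2u/r_j}dy^2+dz^2+r_j^{-1}\phi_\alpha(dy^2-dz^2).
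\]
We compare the two fluxes of $V$ in three regions.

Away from the supports of $f_1$ and $f_2$, the function $u$ is harmonic and the
metric is exactly flat. There $V=0$, by covariance under rotations. Over the
support of $f_2$, the two metrics and the two surfaces coincide. Over the
support of $f_1$, a translation by $\pm r_j$ along $z$ carries one metric and
surface into the other.

The two fluxes are therefore equal for every large $j$, although the energies
differ. This completes the proof of Theorem 4. \hfill$\square$

\section{SUMMARY AND DISCUSSIONS}

We have obtained the following results, in \=P.G.T. and in E.N.G.R.
\begin{description}
\item[{[1]}] Local properties.
\begin{description}
\item[(1A)] The currents (\ref{J}) are defined for every smooth metric. They are
local conserved vector densities, and they vanish wherever the curvature does,
for every observer.
\item[(1B)] They are invariant under local translations and local $SL(2,C)$
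transformations. The internal components of their superpotential obey the
tensorial law (\ref{law}).
\end{description}
\item[{[2]}] Total charges.
\begin{description}
\item[(2A)] The currents give the total energy-momentum for every analytic
leading term $h^{(1)}$, and for generic smooth ones. No parity condition is
needed.
\item[(2B)] With the parity condition, they give all six components of the total
angular momentum for an open set of leading terms. This set contains the leading
term of every Kerr metric of nonzero mass, at any velocity.
\end{description}
\item[{[3]}] Optimality. The bound (\ref{holder}) is sharp, a locally bounded
tensorial superpotential needs more than the metric, and condition (\ref{asym})
cannot be weakened to $h=O(1/r)$.
\end{description}

On solutions, the densities of Ref.~\cite{Kawai} are also divergences of
superpotentials. For the space-times covered above, the densities
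$\partial_\nu\bU_k{}^{\mu\nu}$ and $\partial_\nu\bU_{kl}{}^{\mu\nu}$ thus differ
from them only by improvement terms with no flux at infinity. There is no
conflict with Refs.~\cite{Curiel,HBL1}, because Eq.~(\ref{U}) contains a length
and is not polynomial. Nor is there a conflict with the equivalence principle,
because Eq.~(\ref{U}) is built from tidal fields. Locality and gauge invariance
are compatible with the correct total charges. What has to be given up is smooth
dependence on the curvature at flat space-time.

We do not claim that these densities are positive or unique. They depend on the
unit of length and on the cutoff, although their totals do not. We have also not
settled whether the nondegeneracy hypotheses of Theorems 2 and 3 can be removed
by a different choice of superpotential.

\appendix
\renewcommand{\theequation}{A\arabic{equation}}
\section{Curvature form of the linear charges}

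Let a hat denote the part linear in $h$. We verify that, on $\sigma$,
\begin{equation}
2\oint\hat P^{0i}{}_{j\sigma}\,x^j\bar\xi^\sigma\,dS_i
=\oint\hat I^i[\bar\xi]\,dS_i .
\label{identity}
\end{equation}
This holds on every closed surface if $\bar\xi$ is constant, and on centered
spheres for every Killing vector $\bar\xi$. Identities of this kind are known
\cite{AH,Penrose,MT,AT}. The derivation below fixes the constants and uses no
field equation.

In this Appendix all Latin indices are spatial, and $\simeq$ means equality up
to the divergence of an antisymmetric tensor. Such a divergence has no flux
through a closed surface. Write $\bar\xi=(N,Y^i)$ and
$K_{ij}=\frac12(\partial_0h_{ij}-\partial_ih_{0j}-\partial_jh_{0i})$.

From $\hat P^{\mu\nu}{}_{\rho\sigma}
=-\frac12\delta^{\mu\nu\alpha\beta}_{\rho\sigma\gamma\delta}
\partial_\alpha\partial^\gamma h^\delta{}_\beta$ we obtain
\begin{align}
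2\hat P^{0i}{}_{j\sigma}x^j\bar\xi^\sigma
&=\delta^{iab}_{jkm}\,x^j\big(N\partial_a\partial_kh_{mb}
+2Y^k\partial_aK_{mb}\big)\nonumber\\
&\simeq N(\partial_ih_{bb}-\partial_bh_{ib})+2(Y^iK_{bb}-Y^bK_{ib})\nonumber\\
&\quad-\delta^{iab}_{jkm}\,x^j\big(\partial_aN\,\partial_kh_{mb}
+2\partial_aY^kK_{mb}\big).
\end{align}
The last line vanishes for constant $\bar\xi$.

On a centered sphere with unit normal $\nu$, contraction of the last line with
$\nu_i$ makes the indices $a,b,k,m$ tangential. The term with $Y$ then vanishes,
because $\partial_aY^k$ is antisymmetric and $K$ is symmetric. In the term with
$N$, use $\nu_ix^j=\nu_jx^i$ and integrate $\partial_k$ by parts, which the
antisymmetry in $j,k$ permits. The result is
$-\nu_j\delta^{ab}_{jm}\partial_aN\,h_{mb}$. So the left-hand side of
Eq.~(\ref{identity}) is the flux of
\begin{equation}
{\cal B}^i=N(\partial_ih_{bb}-\partial_bh_{ib})
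+(h_{ib}-\delta_{ib}h_{aa})\partial_bN+2(Y^iK_{bb}-Y^bK_{ib}).
\end{equation}

For the right-hand side we have
\[
\hat H^{0j0i}=h_{ij}-\delta_{ij}h_{aa},\qquad
\hat H^{kj0i}=h_{0k}\delta_{ij}-h_{0j}\delta_{ik}.
\]
With $\bar\xi_0=-N$ and $\omega_{0j}=-\partial_jN$, Eq.~(\ref{LL}) gives
\begin{equation}
{\cal B}^i-\hat I^i=\partial_k(Y^kh_{0i}-Y^ih_{0k})\simeq0 .
\end{equation}
This proves Eq.~(\ref{identity}).

\end{document}
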